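\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\slie}{\mathfrak{sl}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Universal character varieties]{A finitely presented group with universal character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three realization theorems for character schemes. The first gives a single finitely presented group with property (T) whose schemes of irreducible characters, in varying dimension, are exactly the quasi-affine schemes of finite type over $\Q$. The second shows that this group can be taken to be hyperbolic. The third determines which sequences of schemes parametrize the Zariski-dense representations of one finitely generated group in all dimensions $n\geq 53$ simultaneously.
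\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

For a finitely generated group $\Gamma$ and an integer $n\geq 1$, let $\Rep_n(\Gamma)$ be the affine $\Q$-scheme of homomorphisms $\Gamma\to GL_n$. Its categorical quotient by conjugation is the \emph{character scheme} $X_n(\Gamma)$, and the underlying reduced scheme is the usual character variety. The absolutely irreducible representations define an open subscheme $X_n^{\irr}(\Gamma)$ of $X_n(\Gamma)$. In particular, $X_n^{\irr}(\Gamma)$ is \emph{quasi-affine}, i.e.\ open in an affine scheme. All schemes in this paper are of finite type over $\Q$, and they need not be reduced.

We are interested in which schemes arise in this way. Kapovich and Millson showed that the local geometry of character schemes is essentially unrestricted, already for Artin groups \cite{KM1} and, up to smooth factors, for 3-manifold groups \cite{KM2}. A global result was obtained by I.~Rapinchuk.

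\vskip2mm
\noindent{\bf Theorem.} (\cite{R2}, Theorem 3 and its proof) {\it Every affine variety $S$ over $\Q$ is isomorphic to the complement of the trivial character in the variety $X_4(\Gamma_S)_{\mathrm{red}}$, for a suitable finitely generated group $\Gamma_S$ with Kazhdan's property {\rm (T)}.}
\vskip2mm

The group $\Gamma_S$ is built from the coordinate ring of $S$, and the complement in question is its irreducible locus. Our main result removes the dependence of the group on $S$. It also allows nilpotents, and it replaces affine varieties by the largest possible class.

\vskip2mm
\noindent{\bf Theorem 1.} {\it There exists a finitely presented group $\Gamma$ with property {\rm (T)} such that a scheme $S$ is isomorphic to $X_n^{\irr}(\Gamma)$ for some $n$ if and only if $S$ is quasi-affine.}
\vskip2mm

Thus the irreducible character scheme of any finitely generated group, in any dimension, reappears as an irreducible character scheme of $\Gamma$. A suitable $n$ can be computed from equations for $S$. If $S$ is affine, one can also arrange that $X_n^{\irr}(\Gamma)$ is a union of connected components of $X_n(\Gamma)$. For a fixed group, one cannot hope to discard only the trivial character, because $\varkappa(\Gamma,n)=\dim X_n(\Gamma)$ is nondecreasing in $n$.

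Hyperbolic groups that are not residually finite have been constructed in the recent preprints \cite{OA}, \cite{ST}, \cite{LeM}. Together with the Rips construction of Belegradek and Osin \cite{BO}, this yields the following supplement. It is the only statement in the paper that relies on these preprints.

\vskip2mm
\noindent{\bf Theorem 2.} {\it The group in Theorem 1 can be chosen to be word hyperbolic.}
\vskip2mm

In Theorem 1, the dimension $n$ is dictated by $S$. One can also try to prescribe a scheme in every dimension. Duals and tensor products then impose constraints on the irreducible loci, so we consider the open subscheme $X_n^{\circ}(\Gamma)\subset X_n^{\irr}(\Gamma)$ of representations whose image has Zariski closure containing $SL_n$. For $n\geq3$, duality acts freely on it, and we denote the quotient by $Y_n(\Gamma)$. It is noted in \cite{R2} that $\varkappa(\Gamma,n)=O(n^2)$. Our last result says that for $n\geq 53$, the analogous bound on tangent spaces is the only constraint on the quasi-affine schemes $Y_n(\Gamma)$. Write $t(S)$ for the largest dimension of a Zariski tangent space of $S$ at a complex point, with $t(\emptyset)=0$.

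\vskip2mm
\noindent{\bf Theorem 3.} {\it For a sequence of schemes $(S_n)_{n\geq 53}$, the following are equivalent.
\begin{itemize}
\item[(i)] There is a finitely generated group $\Gamma$ with $Y_n(\Gamma)\simeq S_n$ for all $n\geq 53$.
\item[(ii)] There is such a group with property {\rm (T)}.
\item[(iii)] Every $S_n$ is quasi-affine, and $t(S_n)=O(n^2)$.
\end{itemize}
In {\rm (ii)}, one can in addition prescribe $Y_3(\Gamma),\dots,Y_{52}(\Gamma)$ to be arbitrary affine schemes.}
\vskip2mm

The number $53$ comes from the method. We do not determine which non-affine schemes can be prescribed in smaller dimensions, nor which sequences come from finitely presented groups.

As in \cite{R2}, we use rigidity to turn a problem about groups into a problem about rings, but our rings are noncommutative. The necessary facts about Steinberg groups are proved in \S\ref{S:Rig}. The main new ingredient, constructed in \S\ref{S:Ring}, is a finitely presented ring whose modules read their own dimension, in decimal notation, as a list of polynomial equations and inequations. Theorems 1, 2 and 3 are proved in \S\S\ref{S:T1}--\ref{S:T3}.

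\section{Preliminaries on character schemes}\label{S:Prelim}

The absolutely irreducible representations form a principal $PGL_n$-bundle over $X_n^{\irr}(\Gamma)$ (cf.\ \cite{LM}). For free groups this follows from Luna's slice theorem \cite{Lu}, and the general case follows by restriction to an invariant closed subscheme. We use two consequences. First, if $\Gamma$ has $r$ generators, then
\begin{equation}\label{E:tangent}
t(X_n^{\irr}(\Gamma))\leq rn^2 .
\end{equation}
Second, let $D$ be a \emph{test algebra}, i.e.\ a finite-dimensional commutative local $\C$-algebra. Then every $D$-point of $X_n^{\irr}(\Gamma)$ comes from a homomorphism $\Gamma\to GL_n(D)$. The word \emph{reduction} will refer to reduction modulo the maximal ideal of $D$.

\begin{lemma}\label{L:Criterion}
Let $R$ be a finitely generated commutative $\Q$-algebra, and let $\rho\colon\Gamma\to GL_n(R)$ be a homomorphism whose traces generate $R$. Then the induced map $\iota\colon\Spec R\to X_n(\Gamma)$ is a closed immersion. Let $O\subset X_n^{\irr}(\Gamma)$ be open. Suppose that for every test algebra $D$, every homomorphism $\Gamma\to GL_n(D)$ with reduction in $O$ is conjugate to $\varphi\circ\rho$ for some ring homomorphism $\varphi\colon R\to D$. Then $\iota^{-1}(O)\to O$ is an isomorphism.
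\end{lemma}
\begin{proof}
The first claim holds because traces are regular functions on $X_n(\Gamma)$. By hypothesis, every $D$-point of $O$ factors through $\iota$. Taking for $D$ the quotients of the local rings of $O_{\C}$ at closed points by powers of their maximal ideals, we see from Krull's intersection theorem that the ideal of $\iota^{-1}(O)$ in $O$ is zero.
\end{proof}

We next justify the definition of $Y_n(\Gamma)$. A subgroup of $PGL_n(\C)$ is Zariski-dense if and only if it is infinite and irreducible on $\slie_n$. By Jordan's theorem, no finite subgroup is irreducible in a sufficiently large irreducible representation of $PGL_n$. So density amounts to irreducibility in two fixed representations, and $X_n^{\circ}(\Gamma)$ is open. For $n\geq 3$, the group $SL_n$ preserves no nonzero bilinear form, so duality acts freely on $X_n^{\circ}(\Gamma)$. Hence $X_n^{\circ}(\Gamma)\to Y_n(\Gamma)$ is \'etale, and $Y_n(\Gamma)$ is open in the affine quotient of $X_n(\Gamma)$ by duality.

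\begin{lemma}\label{L:Embedding}
If $S$ is quasi-affine and $t(S)\leq t$, then $S\simeq\Spec R\setminus V(I)$, where the $\Q$-algebra $R$ has $2t+1$ generators and the ideal $I$ has $2t+2$ generators.
\end{lemma}
\begin{proof}
This is the classical projection argument. Embed $S$ as a locally closed subscheme of $\mathbb A^e$, let $\bar S$ be its schematic closure, and put $Z=\bar S\setminus S$. Then $\dim\bar S\leq t$. The secant directions of $\bar S$, its points at infinity, and the directions of the Zariski tangent vectors of $S$ lie in a subvariety of $\mathbb P^{e-1}$ of dimension at most $2t$. If $e>2t+1$, let $\pi$ be the projection along a rational direction outside this subvariety. It is finite on $\bar S$, injective on $\bar S(\C)$, and unramified on $S$. Hence $S\to\mathbb A^{e-1}\setminus\pi(Z)$ is a closed immersion. We may therefore assume that $e=2t+1$. By Kronecker's theorem, the set $Z$ is then cut out by $e+1$ polynomials.
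\end{proof}

\section{Rigidity for Steinberg groups}\label{S:Rig}

Representations of elementary groups over noncommutative rings were analyzed by Kassabov and Sapir \cite{KS} and by Rapinchuk \cite{R1}. The method of deducing rigidity from the commutator relations goes back to Steinberg \cite{St}. We need variants of these results that cover Steinberg groups, blocks of unequal size, and deformations, so we give complete proofs. Rings are associative with $1$. Unless stated otherwise, representations and modules are finite-dimensional over $\C$.

A \emph{frame} in a ring $B$ consists of a finite set $\Sigma$, an equivalence relation $\sim$ on $\Sigma$ all of whose classes have at least three elements, and elements $e_{ij}\in B$ for $i\sim j$ such that $e_{ij}e_{kl}=\delta_{jk}e_{il}$ and $\sum e_{ii}=1$. Put $B_{ij}=e_{ii}Be_{jj}$ for all $i,j\in\Sigma$. The group $\St(B)$ has generators $x_{ij}(b)$, where $i\neq j$ and $b\in B_{ij}$, and relations
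\begin{gather*}
x_{ij}(a)x_{ij}(b)=x_{ij}(a+b),\qquad [x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)\quad(i\neq k),\\
[x_{ij}(a),x_{kl}(b)]=1\quad (j\neq k,\ i\neq l).
\end{gather*}
Here $[g,h]=ghg^{-1}h^{-1}$. For $B=M_k(A)$ with its matrix units, $k\geq 3$, this is the usual Steinberg group $\St_k(A)$. A $B$-module $V$ gives a representation $\rho_V\colon x_{ij}(b)\mapsto 1+b$, whose dual we denote by $\rho_V^{\vee}$. The module structure is determined by $\rho_V$, since the $B_{ij}$ with $i\neq j$ generate $B$. If $V$ is simple, then by Burnside's theorem the image of $\rho_V$ is Zariski-dense in $SL(V)$.

For $k\sim j$ with $k\neq i,j$, we have
\begin{equation}\label{E:spare}
x_{ij}(b)=[x_{ik}(be_{jk}),x_{kj}(e_{kj})].
\end{equation}
In particular, $\St(B)$ is perfect. Fix a partition $\Sigma=\Sigma_1\sqcup\Sigma_2\sqcup\Sigma_3$ in which every part meets every class. For $p\neq q$, let $U_{pq}$ be the abelian group generated by the root subgroups $x_{ij}(B_{ij})$ with $i\in\Sigma_p$ and $j\in\Sigma_q$. By (\ref{E:spare}), these six groups generate $\St(B)$, and for distinct $p,q,r$,
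\begin{equation}\label{E:A2}
[U_{pq},U_{qr}]=U_{pr},\qquad [U_{pq},U_{pr}]=[U_{qp},U_{rp}]=1 .
\end{equation}

\begin{lemma}\label{L:T}
If $B$ is finitely generated, then $\St(B)$ has property {\rm (T)}.
\end{lemma}
\begin{proof}
We use two theorems of Ershov and Jaikin-Zapirain. The group $\St_3(A)$ has (T) for every finitely generated ring $A$ \cite[\S6]{EJ}. If a group is generated by six abelian subgroups satisfying (\ref{E:A2}), then their union is a Kazhdan set \cite[\S5.4]{EJ}.

Given $i\neq j$, choose disjoint sets $J_1\ni i$, $J_2\ni j$, $J_3$ of representatives for the classes, and put $f=\sum_{k\in J_1}e_{kk}$. The ring $A=fBf$ is generated by the finitely many elements $e_{k'k}be_{ll'}$, where $k',l'\in J_1$ and $b$ is $1$ or a generator of $B$. The root subgroups with indices in two different sets $J_p$ generate a quotient of $\St_3(A)$. Thus each root subgroup lies in a subgroup with (T). Consequently there are a finite set $F\subset\St(B)$ and a constant $C$ with the following property: in any unitary representation, a unit vector moved by at most $\delta$ by $F$ is moved by at most $C\delta$ by all the $U_{pq}$. So $F$ is a Kazhdan set.
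\end{proof}

The next proof uses the rank reduction trick of Tavgen \cite{Ta}.

\begin{lemma}\label{L:Finite}
A quotient $G$ of $\St(B)$ in which all root subgroups are finite is finite.
\end{lemma}
\begin{proof}
We work in $G$. The group $L=\langle U_{12},U_{21}\rangle$ normalizes the finite groups $P=U_{13}U_{23}$ and $P^-=U_{31}U_{32}$, which generate $G$. So the center of $L$ has finite index, and $[L,L]$ is finite by Schur's theorem. As $L$ is generated by finitely many torsion elements, it is finite. The same holds for $L'=\langle U_{23},U_{32}\rangle$. Put $U=U_{12}P$ and $U^-=U_{21}P^-$. For large $N$,
$$(UU^-)^N=(U_{12}U_{21})^N(PP^-)^N=L(PP^-)^N .$$
Hence the finite set $(UU^-)^N$ is stable under left multiplication by $L$, and likewise by $L'$. These two groups generate $G$.
\end{proof}

If $B$ is a $\C$-algebra with a frame, let $\st(B)$ be the Lie algebra with generators $\xi_{ij}(b)$, for $i\neq j$, depending linearly on $b\in B_{ij}$, and with relations
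$$[\xi_{ij}(a),\xi_{jk}(b)]=\xi_{ik}(ab)\quad(i\neq k),\qquad[\xi_{ij}(a),\xi_{kl}(b)]=0\quad(j\neq k,\ i\neq l).$$
It is perfect by the analogue of (\ref{E:spare}). Let $h\mapsto\bar h$ be the Lie homomorphism $\st(B)\to B$ sending $\xi_{ij}(b)$ to $b$, and let $\mathfrak s_0$ be the span of all $[\xi_{ij}(a),\xi_{ji}(b)]$. The following is standard for matrix algebras (cf.\ \cite{KL}).

\begin{lemma}\label{L:Lie}
For $h\in\mathfrak s_0$, we have $[h,\xi_{kl}(b)]=\xi_{kl}([\bar h,b])$. The kernel of $\st(B)\to B$ is central.
\end{lemma}
\begin{proof}
Let $h=[\xi_{ij}(a),\xi_{ji}(a')]$. If $\{k,l\}\neq\{i,j\}$, the formula follows directly from the Jacobi identity and the relations. The remaining case reduces to this one by (\ref{E:spare}). It follows that $\st(B)=\mathfrak s_0+\sum\xi_{kl}(B_{kl})$. Since $\mathfrak s_0$ maps into $\bigoplus B_{ii}$, the kernel lies in $\mathfrak s_0$, and it is central by the formula.
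\end{proof}

\begin{prop}\label{P:Irreducible}
Every irreducible representation $\rho\colon\St(B)\to GL_n(\C)$ is isomorphic to
$$\phi\otimes(\sigma_1\circ\rho_{V_1})\otimes\dots\otimes(\sigma_r\circ\rho_{V_r}),\qquad r\geq0,$$
where $\phi$ is irreducible with finite image, the $V_l$ are simple $B$-modules, and $\sigma_l$ is a nontrivial irreducible rational representation of $SL(V_l)$. If $n\geq 2$ and the Zariski closure of the image contains $SL_n$, then $\rho\simeq\rho_V$ or $\rho\simeq\rho_V^{\vee}$ for a simple module $V$.
\end{prop}
\begin{proof}
Suppose that $g,h\in GL_n(\C)$ commute with $z=[g,h]$. Taking Jordan components in $ghg^{-1}=zh$ gives $h_sgh_s^{-1}=z_s^{-1}g$ and $h_ugh_u^{-1}=z_u^{-1}g$. Taking Jordan components again, we obtain
$$[g_s,h_s]=z_s,\qquad[g_u,h_u]=z_u,\qquad[g_s,h_u]=[g_u,h_s]=1 .$$
Moreover, $z$ has determinant $1$ on each of its generalized eigenspaces, so $z_s^{n!}=1$.

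Apply this to the images of root elements. Their semisimple parts and their unipotent parts both satisfy the defining relations, so they define representations $\rho_s$ and $\rho_u$. These commute with one another; for opposite root subgroups, use (\ref{E:spare}). Hence $\rho=\rho_s\rho_u$. By (\ref{E:spare}), the image of a root subgroup under $\rho_s$ is a diagonalizable group of exponent dividing $n!$, and so is finite. By Lemma \ref{L:Finite}, $\rho_s$ has finite image. Since $\rho$ is irreducible, it is the tensor product of an irreducible constituent $\phi$ of $\rho_s$ and an irreducible constituent of $\rho_u$. We may thus assume that $\rho=\rho_u$.

The operators $\log\rho(x_{ij}(b))$ then define an irreducible representation of $\st(B_{\C})$, where $B_{\C}=B\otimes_{\Z}\C$. For $i\neq j$, let $\mathfrak a_{ij}$ be the space of $b\in(B_{\C})_{ij}$ such that $\xi_{ij}(b)$ acts as zero. Call $e_{i'i}be_{jj'}$ a \emph{transport} of $b$. Any transport between pairs of distinct indices can be performed by changing one index at a time, keeping the two indices distinct. So, by the relations, the spaces $\mathfrak a_{ij}$ correspond to each other under transport, and we can define $\mathfrak a_{ii}$ by transport as well. Any triple of indices can be transported to a triple of distinct indices, so the relations show that $\mathfrak a=\bigoplus\mathfrak a_{ij}$ is an ideal. The algebra $\bar B=B_{\C}/\mathfrak a$ is finite-dimensional, and our representation factors through $\st(\bar B)$.

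Let the $V_l$ be the simple $\bar B$-modules. The map $\st(\bar B)\to\prod\End(V_l)$ has image $\prod\slie(V_l)$. Its kernel is solvable, by Lemma \ref{L:Lie} and the nilpotence of the radical of $\bar B$. The image of a perfect Lie algebra in an irreducible representation is semisimple, so the representation factors through $\prod\slie(V_l)$. Exponentiating gives the first assertion. If the closure contains $SL_n$, then $\phi$ is one-dimensional, hence trivial, $r=1$, and $\sigma_1$ maps onto $SL_n$. This gives the second assertion.
\end{proof}

\begin{prop}\label{P:Deform}
Let $\rho$ be a representation of $\St(B)$ each of whose composition factors has the form $\rho_{V_0}$ or $\rho_{V_0}^{\vee}$. Then $\rho=\rho_V\oplus\rho_{V'}^{\vee}$ for some $B$-modules $V$ and $V'$. Every operator commuting with $\rho$ respects this decomposition and the module structures. A nonzero representation $\rho_V$ is never isomorphic to one of the form $\rho_{V'}^{\vee}$.
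\end{prop}
\begin{proof}
Root elements act unipotently, so $\st(B_{\C})$ acts as above. For each class $J\subset\Sigma$, the algebra $\st(M_J(\C))$ is a perfect central extension of $\slie_J$, hence equals $\slie_J$. So the $\xi_{ij}(e_{ij})$ define an action of $\prod_J\slie_J$. For a representation $\rho_{V_0}$ this action is a sum of natural modules $\C^J$, and for $\rho_{V_0}^\vee$ it is a sum of their duals. As $|J|\geq3$, the last assertion follows.

By Weyl's theorem, the space of $\rho$ is $V\oplus V^-$, where $V$ is a sum of natural modules and $V^-$ is a sum of their duals. Their weights are the $\varepsilon_k$ and the $-\varepsilon_k$, respectively, for $k\in\Sigma$. By Lemma \ref{L:Lie}, the operator $\xi_{ij}(b)$ has weight $\varepsilon_i-\varepsilon_j$. A vector $\varepsilon_i-\varepsilon_j\pm\varepsilon_k\pm\varepsilon_l\in\Z^{\Sigma}$ is zero as a weight only if it is constant on classes. If it were nonzero, it would then be supported on exactly one class, and its coordinate sum would be at least $3$ in absolute value. This is impossible. Therefore $\xi_{ij}(b)$ preserves $V$ and $V^-$. On $V$, it maps the $\varepsilon_j$-weight space to the $\varepsilon_i$-weight space and kills the others.

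It follows that on $V$ the $\xi_{ij}(e_{ij})$ act as matrix units, and that $\xi_{ij}(a)\xi_{jk}(b)=\xi_{ik}(ab)$ for distinct $i,j,k$. So the map $b\mapsto\xi_{ij}(b)|_V$ is compatible with transport, and it extends by transport to the $B_{ii}$. Transporting to distinct indices shows that the resulting map $B\to\End(V)$ is a unital ring homomorphism. Clearly $\rho|_V=\rho_V$. The same argument applies to the dual of $V^-$. All the operators used are polynomials in elements of the image of $\rho$, which gives the statement on commuting operators.
\end{proof}

\section{A universal finitely presented ring}\label{S:Ring}

We index the rows and columns of $m\times m$ matrices by $0,\dots,m-1$, and write $E_{ij}$ for the matrix units. The matrices
\begin{equation}\label{E:clockmat}
s=\sum E_{t+1,t},\qquad s^*=\sum E_{t,t+1},\qquad d=\sum tE_{tt},\qquad c=(m-1)\cdot1
\end{equation}
satisfy the following relations, which do not involve $m$:
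\begin{equation}\label{E:clock}
\begin{gathered}
c\text{ commutes with }s,s^*,d,\qquad ds=s(d+1),\qquad s^*d=(d+1)s^*,\\
d(1-ss^*)=0,\qquad(d-c)(1-s^*s)=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{L:Clock}
A finite-dimensional complex vector space with operators satisfying {\rm (\ref{E:clock})} has the form $\bigoplus_{m\geq1}\C^m\otimes M_m$, where the operators act on the first factors by {\rm (\ref{E:clockmat})}.
\end{lemma}
\begin{proof}
We may assume that $c$ has a single eigenvalue $\mu$. Let $W_\nu$ be the generalized eigenspaces of $d$, so that $sW_\nu\subset W_{\nu+1}$ and $s^*W_{\nu+1}\subset W_\nu$. On $W_\nu$ we have $ss^*=1$ if $\nu\neq0$, and $s^*s=1$ if $\nu\neq\mu$. Hence every maximal string $\nu,\nu+1,\dots$ of eigenvalues of $d$ begins at $0$ and ends at $\mu$. So $\mu=m-1$ for some $m\geq1$, and $s\colon W_t\to W_{t+1}$ is bijective with inverse $s^*$ for $0\leq t<m-1$. On $W_0$ we have $s^*=0$ and hence $d=0$, so $d=t$ on $W_t$. On $W_{m-1}$ we have $s=0$ and hence $c=d=m-1$. Since $c$ commutes with $s^*$, it equals $m-1$ everywhere.
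\end{proof}

We now attach a scheme to every positive integer $m$ divisible by $10$. Write $m-1=\sum\delta_t10^t$ in decimal notation, so that $\delta_0=9$. Let $\ell$ be the least index with $\delta_\ell=0$. For $1\leq j\leq9$ and $0\leq t<m$, put $\epsilon^j_t=1$ if $t<\ell$ and $\delta_t=j$, and $\epsilon^j_t=0$ otherwise. Let $y_t$ be an indeterminate if $\epsilon^9_t=1$, and put $y_t=0$ otherwise. Define integers $a_t\in[0,t]$ and polynomials $v_t,w_t$ by $a_0=0$, $v_0=1$, $w_0=0$ and
\begin{equation}\label{E:program}
\begin{aligned}
a_{t+1}&=(1-\epsilon^2_t)a_t+\epsilon^1_t,\\
v_{t+1}&=v_t+\epsilon^2_tv_t(y_{a_t}-1)+(\epsilon^3_t+\epsilon^4_t)(1-v_t),\\
w_{t+1}&=(1-\epsilon^5_t-\epsilon^6_t)w_t+(\epsilon^3_t-\epsilon^4_t)v_t .
\end{aligned}
\end{equation}
With $t$ ranging over $0,\dots,m-1$, set
$$R(m)=\Q[y_t]/(\epsilon^5_tw_t),\qquad g_t=\epsilon^6_tw_t\in R(m),\qquad S(m)=\Spec R(m)\setminus V(g_0,\dots,g_{m-1}).$$

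In other words, the word $\delta_0\delta_1\cdots\delta_{\ell-1}$ is a program. The digit $9$ declares a variable, and $1$ advances the pointer $a$. The digit $2$ multiplies the monomial $v$ by $y_a$ and resets $a$. The digits $3$ and $4$ add $\pm v$ to $w$ and reset $v$. The digits $5$ and $6$ record $w$, as an equation or as one of the $g_t$, and reset $w$. For example, the word $992361236$ gives the punctured affine plane. A string of nines, followed by a suitable word in the digits $1,\dots,6$, records any two given finite lists of integer polynomials. We therefore have the following.

\begin{lemma}\label{L:Coding}
Let $R$ be a finitely generated commutative $\Q$-algebra and $I\subset R$ an ideal. Then there are $\ell\geq 1$ and $m_0\equiv0\pmod{10}$ such that $R(m)\simeq R$ and $S(m)\simeq\Spec R\setminus V(I)$ for all positive $m\equiv m_0\pmod{10^{\ell+1}}$. \qed
\end{lemma}

\begin{prop}\label{P:A0}
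There are a finitely presented ring $A_0$ with an anti-involution $*$, an element $\gamma\in A_0$, and homomorphisms $\pi^0_m\colon A_0\to M_m(R(m))$ for $10\mid m$, with the following properties.
\begin{itemize}
\item[(i)] The image of $\pi^0_m$ spans $M_m(R(m))$ over $\Q$, the map $\pi^0_m$ carries $*$ to transposition, and $\pi^0_m(\gamma)=\sum g_tE_{0t}$.
\item[(ii)] Every $A_0$-module has the form $\bigoplus_{10\mid m}\C^m\otimes M_m$, where $M_m$ is an $R(m)$-module and $A_0$ acts through $\pi^0_m$.
\end{itemize}
\end{prop}
\begin{proof}
We begin with $s,s^*,d,c$ and the relations (\ref{E:clock}), and put $e=1-ss^*$. Every further generator is required to commute with $c$. By Lemma \ref{L:Clock}, it is then enough to study modules $\C^m\otimes M$ with $M\neq0$. We regard the generators as $m\times m$ matrices over $\End(M)$. Note that $e=E_{00}$.

A \emph{track} is a generator $z$ subject to $zd=dz$. It acts as a diagonal matrix, with entries $z_0,\dots,z_{m-1}\in\End(M)$. Let $F$ be a noncommutative integer polynomial in $c$ and the tracks. The relations
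$$F=0,\qquad Fe=0,\qquad zs=sF$$
say, respectively, that $F_t=0$ for all $t$, that $F_0=0$, and that $z_{t+1}=F_t$ for all $t<m-1$. So pointwise equations, initial conditions and recurrences each cost one relation.

We also need indirect addressing. Add a generator $\tau$ with the relation $\tau(1-s^*)=e$, which forces $\tau=\sum E_{0t}$. Let $\alpha$ be a track, and let $z$ be a track or $e$. Whenever we use the symbol $z[\alpha]$, we introduce it as a new track, together with a generator $P_\alpha$ and the relations
$$dP_\alpha=P_\alpha\alpha,\qquad\tau P_\alpha=\tau,\qquad zP_\alpha=P_\alpha z[\alpha].$$
Suppose that for some $t$, the entry $\alpha_t$ is known to be an integer in $[0,m-1]$. The first two relations then say that column $t$ of $P_\alpha$ has $1$ in row $\alpha_t$ and $0$ elsewhere. The third says that $z[\alpha]_t=z_{\alpha_t}$.

Now introduce tracks $\chi^j$ $(j\in\Z/10\Z)$, $q,r,h,a,y,v,w,\kappa,\lambda$, and impose four groups of conditions.

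\smallskip
\noindent(a) We require $\chi^0_0=1$, $\chi^j_0=0$ for $j\neq0$, $q_0=0$, and
$$\chi^{j+1}_{t+1}=\chi^j_t,\qquad q_{t+1}=q_t+\chi^9_t.$$
Then $\chi^j$ is the indicator of $t\equiv j\pmod{10}$, and $q_t=\lfloor t/10\rfloor$.

\smallskip
\noindent(b) We require $r_0=c$, $h_0=1$, and
$$r_{t+1}=q[r]_t,\qquad h_{t+1}=h_t(1-\chi^0[r]_t).$$
By induction on $t$, we get $r_t=\lfloor(m-1)/10^t\rfloor$. Put $\epsilon^j=h\,\chi^j[r]$, and require $\epsilon^9_0=1$. This forces $10\mid m$, and the entries of $\epsilon^j$ are the numbers $\epsilon^j_t$ defined above.

\smallskip
\noindent(c) We require $(1-\epsilon^9)y=0$, $\kappa_0=\lambda_0=0$, and
\begin{gather*}
\kappa_{t+1}=(1-e[\lambda]_t)(\kappa_t+1),\qquad\lambda_{t+1}=(1-e[\lambda]_t)(\lambda_t-1)+e[\lambda]_t(\kappa_t+1),\\
y[\kappa]\,y[\lambda]=y[\lambda]\,y[\kappa].
\end{gather*}
By induction on $t$, the pair $(\kappa_t,\lambda_t)$ runs through $(0,0),(0,1),(1,0),(0,2),(1,1),\dots$, and $\kappa_t+\lambda_t\leq t$. Every pair with both entries less than $\ell$ occurs at some time $t\leq2\ell(\ell-1)\leq10^{\ell-1}\leq m-1$. Since $y_t=0$ for $t\geq\ell$, all the $y_t$ commute.

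\smallskip
\noindent(d) We require $a_0=0$, $v_0=1$, $w_0=0$, the recurrences (\ref{E:program}) with $y_{a_t}$ written as $y[a]_t$, and $\epsilon^5w=0$. Then the $y_t$ make $M$ an $R(m)$-module.

\smallskip
Thus every generator acts by a definite matrix with entries in $R(m)$. Conversely, these matrices satisfy all the relations over $R(m)$.

Finally, add generators $\tau^*$ and $P_\alpha^*$. Let $*$ be the anti-involution of the free ring on our generators that fixes $c$, $d$ and the tracks, and exchanges $s,\tau,P_\alpha$ with $s^*,\tau^*,P_\alpha^*$. Impose the images of all the relations under $*$, and let $A_0$ be the resulting finitely presented ring. The starred relations force $\tau^*$ and $P_\alpha^*$ to act as the transposes of $\tau$ and $P_\alpha$, by the argument above with rows in place of columns. With this choice they all hold, because $R(m)$ is commutative. This defines $\pi^0_m$ and proves (ii). The image of $\pi_m^0$ contains all matrix units and $\mathrm{diag}(y_t)$, so (i) holds with $\gamma=\tau\epsilon^6w$.
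\end{proof}

To remove the closed set $V(g_0,\dots,g_{m-1})$, we adjoin a factorization of $\gamma^*\gamma$. Let $f_0=(1,0)$ and $f_1=(0,1)$ in $A_0\times\Z$. Let $A$ be the ring generated by $A_0\times\Z$ and two elements $u,u^*$, subject to
$$u=f_0uf_1,\qquad u^*=f_1u^*f_0,\qquad uu^*=\gamma^*\gamma .$$
It is finitely presented, and $*$ extends to it. We extend $\pi^0_m$ to a homomorphism
$$\pi_m\colon A\to M_{m+1}(R(m)),\qquad f_1\mapsto E_{mm},\quad u\mapsto\sum g_tE_{tm},\quad u^*\mapsto\sum g_tE_{mt},$$
which again carries $*$ to transposition. For a complex point $\zeta$ of $\Spec R(m)$, let $W_\zeta=\C^{m+1}$ be the corresponding $A$-module. It is clearly simple if and only if $\zeta\in S(m)$.

\begin{prop}\label{P:A}
{\rm (i)} Every simple $A$-module has dimension $\equiv0$ or $1\pmod{10}$.

{\rm (ii)} Let $m$ be a positive multiple of $10$, and let $D$ be a test algebra. Every homomorphism $A\to M_{m+1}(D)$ whose reduction defines a simple module is conjugate to $\varphi\circ\pi_m$ for some $\varphi\colon R(m)\to D$. In particular, every simple module of dimension $m+1$ is isomorphic to some $W_\zeta$ with $\zeta\in S(m)(\C)$.
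\end{prop}
\begin{proof}
Let $W$ be simple, and put $W_i=f_iW$. If $W_0=0$, then $\dim W=1$. Suppose that $W_0\neq0$. For every $A_0$-submodule $W_0'\subset W_0$, the space $W_0'\oplus u^*W_0'$ is an $A$-submodule, and so is $W_1\cap\ker u$. Hence $W_0$ is simple, $u^*\colon W_0\to W_1$ is onto, and $u\colon W_1\to W_0$ is injective. By Proposition \ref{P:A0}, $W_0=\C^m$ corresponds to a point $\zeta$ of some $\Spec R(m)$. Furthermore, $\dim W_1$ is the rank of the matrix $(g_i(\zeta)g_j(\zeta))$. This rank is $1$ if $\zeta\in S(m)$ and $0$ otherwise, which proves (i).

In (ii), let $W=D^{m+1}$. By the above, the $D$-modules $W_0$ and $W_1$ are free of ranks $m$ and $1$, and $m-1$ is the only eigenvalue of $c$ on $W_0$. So $W_0=\C^m\otimes M$, where $M=eW_0$ is free of rank one over $D$. The algebra $R(m)$ acts $D$-linearly on $M$, hence through a homomorphism $\varphi\colon R(m)\to D$. Moreover, some $\varphi(g_k)$ is a unit. The entries of the column $u$ and the row $u^*$ satisfy $u_iu^*_j=\varphi(g_ig_j)$. So $u_k^*$ is a unit, and we can rescale the basis of $W_1$ to make $u^*_k=\varphi(g_k)$. Then $u_i=\varphi(g_i)$ and $u_i^*=\varphi(g_i)$ for all $i$.
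\end{proof}

\section{Proof of Theorem 1}\label{S:T1}

Let $A$ be the ring just constructed, and let $\Lambda=\St_4(A)$. The formula $\theta(x_{ij}(a))=x_{ji}(-a^*)$ defines an automorphism of $\Lambda$ of order two. We put
$$\Gamma=\Lambda\rtimes\langle\theta\rangle .$$
By a theorem of Krsti\'c and McCool \cite[Theorem 3]{KMc}, the group $\St_k$ of a finitely presented ring is finitely presented for $k\geq4$. So $\Gamma$ is finitely presented, and it has (T) by Lemma \ref{L:T}.

Besides the representations that we want, $\Gamma$ has representations with finite image, and others obtained by tensor operations. We first find dimensions in which none of these occur.

\begin{lemma}\label{L:FiniteDegree}
Let $\phi$ be a nontrivial irreducible representation of $\Lambda$ with finite image. Then $\dim\phi\geq4$, and every prime divisor of $\dim\phi$ divides $|GL_{4k}(\F_q)|$ for some $k\geq1$ and some prime power $q$ with $q^{2k}\leq\dim\phi$.
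\end{lemma}
\begin{proof}
The set of $a\in A$ with $\phi(x_{ij}(a))=1$ is an ideal independent of $i$ and $j$. The quotient ring $C$ is finite and nonzero, and $\phi$ factors through $\St_4(C)$, which is finite by Lemma \ref{L:Finite}. For a semilocal ring, the map $K_2(k,C)\to K_2(C)$ is injective when $k\geq3$ \cite{vdK}. So the kernel of $\St_4(C)\to GL_4(C)$ is central. The degree of an irreducible character divides the index of the center, and hence $\dim\phi$ divides $|GL_4(C)|$. Every prime divisor of this number divides $|GL_{4k}(\F_q)|$ for some simple quotient $M_k(\F_q)$ of $C$. It remains to show that $q^{2k}\leq\dim\phi$ for every such quotient.

The group $\hat C=\Hom(C,\C^{\times})$, written additively, is a faithful right $C$-module via $(\chi b)(a)=\chi(ba)$. Let $(\chi_1,\chi_2,\chi_3)\in\hat C^3$ be a character of $x_{14}(C)x_{24}(C)x_{34}(C)$ occurring in $\phi$. Conjugation by $x_{12}(b)x_{13}(b')$ shows that $(\chi_1,\chi_2+\chi_1b,\chi_3+\chi_1b')$ also occurs. Hence $|\chi_1C|^2\leq\dim\phi$. Since $\phi$ is injective on $x_{14}(C)$, the characters $\chi_1$ that occur generate $\hat C$. Every simple right $C$-module is a composition factor of the faithful module $\hat C$, and therefore of some $\chi_1C$. The simple module of $M_k(\F_q)$ has $q^k$ elements, and the claim follows.
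\end{proof}

\begin{lemma}\label{L:Weyl}
Let $p>64$ be prime, and let $N\geq3$. An irreducible rational representation $\sigma$ of $SL_N$ whose dimension is divisible by $p$ and at most $8p$ is the natural representation or its dual.
\end{lemma}
\begin{proof}
Let $\mu_1\geq\dots\geq\mu_N=0$ be the highest weight. Weyl's dimension formula gives $p\leq\mu_1+N-1$. Restricting to the subgroup $SL_3$ on the coordinates $1,2,N$ gives $\dim\sigma\geq(\mu_1+1)(\mu_1+2)/2$, so $\mu_1\leq4\sqrt p$. Suppose that $\sigma$ is neither the natural representation nor its dual. Then either it is a higher symmetric power of one of these, or the Weyl orbit of $\mu$ has at least $\binom N2$ elements. In both cases $\dim\sigma\geq\binom N2$, so $N-1\leq4\sqrt p$. Thus $p\leq8\sqrt p$, a contradiction.
\end{proof}

Call a prime $p$ \emph{exceptional} if $p\leq64$, or if $p$ divides $|GL_{4k}(\F_q)|$ for some $k,q$ with $q^{2k}\leq8p$. There are $O(\sqrt T\log T)$ pairs $(k,q)$ with $q^{2k}\leq8T$. For each of them, the number $|GL_{4k}(\F_q)|\leq q^{16k^2}$ has $O(\log^2T)$ prime divisors. So there are only $O(\sqrt T\log^3T)$ exceptional primes up to $T$.

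Now let $S$ be quasi-affine. By Lemma \ref{L:Coding} and the prime number theorem for arithmetic progressions, there is a multiple $m$ of $10$ such that $S(m)\simeq S$ and $p=m+1$ is a non-exceptional prime. Such an $m$ can be found by a search. We will show that
$$X^{\irr}_{8p}(\Gamma)\simeq S(m).$$

The map $\pi_m$ induces a homomorphism $\rho_m\colon\Lambda\to GL_{4p}(R(m))$ with $\rho_m\circ\theta=\rho_m^{\vee}$. Denote by $\rho_\zeta$ its specialization at a complex point $\zeta$.

\begin{lemma}\label{L:4p}
The group $\Lambda$ has no irreducible representations of dimension $8p$. Those of dimension $4p$ are the $\rho_\zeta$ and the $\rho_\zeta^{\vee}$, for $\zeta\in S(m)(\C)$.
\end{lemma}
\begin{proof}
Decompose an irreducible representation of dimension $4p$ or $8p$ as in Proposition \ref{P:Irreducible}. Here $V_l=W_l^4$ for simple $A$-modules $W_l$. By Lemma \ref{L:FiniteDegree}, $p$ does not divide $\dim\phi$, so we may assume that it divides $\dim\sigma_1$. By Lemma \ref{L:Weyl}, $\sigma_1$ is the natural representation or its dual. Hence $\dim W_1$ is $p$ or $2p$. Since $2p\equiv2\pmod{10}$, Proposition \ref{P:A} shows that $W_1\simeq W_\zeta$ with $\zeta\in S(m)(\C)$. The product of the remaining factors has dimension at most $2$, whereas every nontrivial factor has dimension at least $4$. So this product is trivial.
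\end{proof}

Let $\rho\colon\Gamma\to GL_{8p}(R(m))$ be induced from $\rho_m$. For $a\in A$, we have
$$\tr\rho(x_{12}(a)x_{21}(1))=8p+2\,\tr\pi_m(a),$$
so the traces of $\rho$ generate $R(m)$. The specialization of $\rho$ at $\zeta$ is irreducible exactly when $\zeta\in S(m)$, because $\rho_\zeta\not\simeq\rho_\zeta^{\vee}$ by Proposition \ref{P:Deform}. It remains to check the hypothesis of Lemma \ref{L:Criterion} for $O=X_{8p}^{\irr}(\Gamma)$.

Let $\Gamma$ act $D$-linearly on $M=D^{8p}$, with irreducible reduction. By Clifford's theorem and Lemma \ref{L:4p}, the reduction restricts to $\Lambda$ as $\rho_\zeta\oplus\rho_\zeta^{\vee}$ for some $\zeta\in S(m)(\C)$. Regard $M$ as a complex representation of $\Lambda$. Proposition \ref{P:Deform} gives a $D$-linear decomposition $M=V\oplus V^-$, where $\Lambda$ acts on $V$ through a $D$-linear $M_4(A)$-module structure. All composition factors of $V$ are isomorphic to $\rho_\zeta$, and all those of $V^-$ to $\rho_\zeta^{\vee}$. Hence $\theta$ exchanges $V$ and $V^-$, and $M$ is induced from $V$.

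Write $V=W^4$, with $W$ an $A\otimes D$-module. As a direct summand of $M$, the $D$-module $W$ is free. Its reduction is simple of dimension $p=m+1$. By Proposition \ref{P:A}(ii), $W$ is given by $\varphi\circ\pi_m$ for some $\varphi\colon R(m)\to D$. Therefore $M$ is given by $\varphi\circ\rho$, as required.

Since every $X_n^{\irr}(\Gamma)$ is quasi-affine, this proves Theorem 1. If $S$ is affine, we can take $I=R$ in Lemma \ref{L:Coding}. Then $X_{8p}^{\irr}(\Gamma)$ is also closed in $X_{8p}(\Gamma)$, by Lemma \ref{L:Criterion}. \hfill$\Box$

\section{Proof of Theorem 2}\label{S:T2}

The argument follows \cite[Theorem 3.1]{BO}, where the dimension is fixed. We use four results.

\smallskip
\noindent(a) There is a hyperbolic group that is not residually finite (\cite{OA}; see also \cite{ST}, \cite{LeM}).

\noindent(b) If (a) holds, there is an infinite hyperbolic group without nontrivial finite quotients (\cite{KW}, \cite{Ol2}). Such a group is necessarily non-elementary.

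\noindent(c) Any two non-elementary hyperbolic groups have a common non-elementary hyperbolic quotient (\cite{Ol1}; cf.\ the proof of \cite[Theorem 1.1]{BO}).

\noindent(d) For any non-elementary hyperbolic group $H$ and any finitely presented group $\Gamma$, there is an exact sequence $1\to N\to\tilde\Gamma\to\Gamma\to1$ with $\tilde\Gamma$ hyperbolic and $N$ a quotient of $H$ \cite[Corollary 1.2]{BO}.

\smallskip
Applying (c) to the group from (b) and a cocompact lattice in $Sp(2,1)$, we obtain a non-elementary hyperbolic group $H$ with (T) and without nontrivial finite quotients. Apply (d) to $H$ and the group $\Gamma$ of Theorem 1. Then $\tilde\Gamma$ has (T), since $N$ and $\Gamma$ do. Finitely generated commutative rings are residually finite, so every homomorphism from $N$ to $GL_n$ of a commutative ring is trivial. Hence $\Rep_n(\tilde\Gamma)=\Rep_n(\Gamma)$ as schemes for all $n$, and the theorem follows. \hfill$\Box$

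\begin{remark}
A weaker statement holds without (a). By (c), applied to $A_5*A_5$ and the same lattice, we can take $H$ perfect and with (T). The trivial representation is then a reduced isolated point of $\Rep_n(N)$, since the tangent space there is $\Hom(N,\mathfrak{gl}_n)=0$. So $\Rep_n(\Gamma)$ is open and closed in $\Rep_n(\tilde\Gamma)$. Thus every quasi-affine scheme is a union of connected components of some $X_n^{\irr}(\tilde\Gamma)$.
\end{remark}

\section{Proof of Theorem 3}\label{S:T3}

The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) follows from (\ref{E:tangent}) and the discussion of $Y_n$ in \S\ref{S:Prelim}. Assume (iii), and let $S_3,\dots,S_{52}$ be affine schemes. We will pack infinitely many matrix rings into one finitely generated ring, an idea used for finite rings by Kassabov \cite{Ka} and by Kassabov and Nikolov \cite{KN}. An action of the alternating group $A_5$ will keep the boundary of $S_n$ from contributing to $Y_{n'}$ for smaller $n'$.

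By Lemma \ref{L:Embedding}, we can write $S_n=\Spec R_n\setminus V(I_n)$, where $R_n$ and $I_n$ have $O(n^2)$ generators. For $n\leq52$ we take $I_n=R_n$. Let $\Omega$ be the disjoint union of two transitive $A_5$-sets of sizes $5$ and $6$.

Fix $n_0\in[53,85]$, and write $n_0=5a+6b$ with $a,b\geq3$. This is possible because every integer $\geq20$ is a sum of fives and sixes. Put $k_\omega=a$ for $\omega$ in the first orbit, and $k_\omega=b$ for $\omega$ in the second. For $n=n_0+33j$ with $j\geq0$, we divide $n\times n$ matrices into blocks according to
\begin{equation}\label{E:blocks}
\Z^n=\bigoplus_{\omega\in\Omega}\Z^{k_\omega+3j},\qquad\text{where }\ \Z^{k_\omega+3j}=\Z^{k_\omega}\oplus(\Z^3\otimes\Z^j).
\end{equation}
Let $B_n\subset M_n(R_n)$ consist of the matrices whose entries outside the eleven diagonal blocks lie in $I_n$. The group $A_5$ acts on $B_n$ through block permutation matrices. The ring $\prod_jB_{n_0+33j}$ has a frame permuted by $A_5$: for each $\omega$, the second decomposition in (\ref{E:blocks}) gives one class of size $k_\omega$ and one of size $3$. Let $f_\omega$ be the idempotent of the block $\omega$.

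Every block has at least $n/29$ rows and columns. Hence there are finitely many elements of $\prod_jB_{n_0+33j}$ with the following property. For each $n$, the entries of their $n$-th components in any given diagonal block generate $R_n$, and those in any given off-diagonal block generate $I_n$. Let $B^{(n_0)}$ be the subring generated by these elements and their $A_5$-translates, by the frame, and by the sequences $s_\omega,s^*_\omega,d_\omega,c_\omega$ of the matrices (\ref{E:clockmat}) of size $k_\omega+3j$, placed in the block $\omega$. This ring is finitely generated and $A_5$-stable, and its projection to each $B_n$ spans $B_n$ over $\Q$.

\begin{lemma}\label{L:Split}
Every $B^{(n_0)}$-module is a direct sum of modules obtained from $B_n$-modules, $n=n_0+33j$, through the projections.
\end{lemma}
\begin{proof}
For $k\geq1$, consider
$$\eta_k=\sum_{t=0}^{k-1}(s^*)^{k-1-t}(1-s^*s)s^{k-1}(1-ss^*)(s^*)^t .$$
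On the matrices (\ref{E:clockmat}) of size $m$, this expression is $1$ if $m=k$ and $0$ otherwise. Let $\eta_{k,\omega}\in B^{(n_0)}$ be obtained by substituting $s_\omega,s_\omega^*,f_\omega$ for $s,s^*,1$. Then $\eta_{k,\omega}=0$ unless $k=k_\omega+3j$ for some $j\geq0$. Moreover, $1_n=\sum_\omega\eta_{k_\omega+3j,\omega}$ is the identity element of the factor $B_n$. So $1_n$ is a central idempotent of $B^{(n_0)}$, and $1_nB^{(n_0)}\otimes\Q=B_n$. If $V$ is a module, Lemma \ref{L:Clock} gives $f_\omega V=\bigoplus_k\eta_{k,\omega}V$. Hence $V=\bigoplus_n1_nV$.
\end{proof}

For $3\leq n\leq52$, put $B_n=M_n(R_n)$ and $B^{(n)}=M_n(R_n')$, where $R_n'$ is a finitely generated subring spanning $R_n$ over $\Q$. We give $B^{(n)}$ the usual matrix units and the trivial action of $A_5$. Let
$$B=\prod_{n=3}^{85}B^{(n)},\qquad\Gamma=\St(B)\rtimes A_5,$$
where $B$ carries the union of the frames. By Lemma \ref{L:T}, the group $\Gamma$ has (T). For each $n\geq3$, the map $B\to B_n$ and the block permutation matrices (the identity, if $n\leq 52$) define a homomorphism $\rho_n\colon\Gamma\to GL_n(R_n)$. Its traces generate $R_n$, as one sees from the elements $x_{ij}(b)x_{ji}(e_{ji})$ with $i\sim j$. Its specialization $\rho_{n,\zeta}$ lies in $X_n^{\circ}(\Gamma)$ if and only if $\zeta\in S_n$. Indeed, for $\zeta\in S_n$ the $B$-module $\C^n$ is simple, and otherwise $\St(B)$ acts by block diagonal matrices.

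We claim that every complex point $\rho$ of $X_n^{\circ}(\Gamma)$ is some $\rho_{n,\zeta}$ or its dual. By Proposition \ref{P:Irreducible}, we may assume that $\rho$ restricts to $\rho_V$ on $\St(B)$, with $V$ simple. By Lemma \ref{L:Split}, $V$ is a module over some $B_{n'}$. The central subring $R_{n'}$ acts through a complex point $\zeta$.

Suppose that $\zeta\notin S_{n'}$. The ideal $\mathfrak b=M_{n'}(I_{n'})$ satisfies $\mathfrak b^2=I_{n'}\mathfrak b$. So $\mathfrak b^2V=0$, and hence $\mathfrak bV=0$. The ring $B_{n'}/\mathfrak b$ is the product of its diagonal blocks, so $V=f_\omega V$ for a single $\omega$. Then $\rho_V$ is nontrivial on some $x_{ij}(e_{ij})$ belonging to the block $\omega$, but trivial on its conjugate by an element of $A_5$ moving $\omega$. This is impossible, since $\rho_V$ extends to $\Gamma$.

Thus $\zeta\in S_{n'}$, and some $g\in I_{n'}$ acts invertibly on $V$. Since $B_{n'}[1/g]=M_{n'}(R_{n'}[1/g])$, we get $n'=n$, and after conjugation $\rho$ agrees with $\rho_{n,\zeta}$ on $\St(B)$. By Schur's lemma, the two representations differ by a character of $A_5$, which is trivial. This proves the claim.

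By Lemma \ref{L:Criterion}, $\rho_n$ and $\rho_n^{\vee}$ define closed immersions $\Spec R_n\to X_n(\Gamma)$. Their images cover $X_n^{\circ}(\Gamma)$ by the claim, and they are disjoint by Proposition \ref{P:Deform}. Hence $X_n^{\circ}(\Gamma)$ is the disjoint union of two open subschemes exchanged by duality, and $Y_n(\Gamma)$ is isomorphic to either of them. Let $O$ be the one consisting of the points $\rho_{n,\zeta}$.

Finally, let $\rho\colon\Gamma\to GL_n(D)$ have reduction $\rho_{n,\zeta}\in O$. By Proposition \ref{P:Deform}, its restriction to $\St(B)$ comes from a $D$-linear $B$-module structure on $D^n$. Looking at the reduction and using Lemma \ref{L:Split}, we see that this is a $B_n$-module on which any $g\in I_n$ with $g(\zeta)\neq0$ acts invertibly. So it is a module over $M_n(R_n[1/g])$. Since it is free of rank $n$ over $D$, it is given, up to conjugacy, by a homomorphism $\varphi\colon R_n[1/g]\to D$. Thus we may assume that $\rho$ and $\varphi\circ\rho_n$ agree on $\St(B)$. The image of $\St(B)$ generates the $D$-algebra $M_n(D)$, so they differ by a homomorphism $A_5\to D^{\times}$, which is trivial. Lemma \ref{L:Criterion} now gives $S_n\simeq O\simeq Y_n(\Gamma)$ for all $n\geq3$. \hfill$\Box$

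\begin{thebibliography}{KMc}

\bibitem[BO]{BO} I.~Belegradek, D.~Osin, {\it Rips construction and Kazhdan property (T)}, Groups Geom. Dyn. {\bf 2} (2008), 1--12.

\bibitem[EJ]{EJ} M.~Ershov, A.~Jaikin-Zapirain, {\it Property (T) for noncommutative universal lattices}, Invent. Math. {\bf 179} (2010), 303--347.

\bibitem[KW]{KW} I.~Kapovich, D.~Wise, {\it The equivalence of some residual properties of word-hyperbolic groups}, J. Algebra {\bf 223} (2000), 562--583.

\bibitem[KM1]{KM1} M.~Kapovich, J.~Millson, {\it On representation varieties of Artin groups, projective arrangements and the fundamental groups of smooth complex algebraic varieties}, Publ. Math. IH\'ES {\bf 88} (1998), 5--95.

\bibitem[KM2]{KM2} M.~Kapovich, J.~Millson, {\it On representation varieties of 3-manifold groups}, Geom. Topol. {\bf 21} (2017), 1931--1968.

\bibitem[Ka]{Ka} M.~Kassabov, {\it Universal lattices and unbounded rank expanders}, Invent. Math. {\bf 170} (2007), 297--326.

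\bibitem[KN]{KN} M.~Kassabov, N.~Nikolov, {\it Cartesian products as profinite completions}, Int. Math. Res. Not. (2006).

\bibitem[KS]{KS} M.~Kassabov, M.~Sapir, {\it Nonlinearity of matrix groups}, J. Topol. Anal. {\bf 1} (2009), 251--260.

\bibitem[KL]{KL} C.~Kassel, J.-L.~Loday, {\it Extensions centrales d'alg\`ebres de Lie}, Ann. Inst. Fourier {\bf 32} (1982), 119--142.

\bibitem[KMc]{KMc} S.~Krsti\'c, J.~McCool, {\it Presenting $GL_n(k\langle T\rangle)$}, J. Pure Appl. Algebra {\bf 141} (1999), 175--183.

\bibitem[LeM]{LeM} W.~Lee, A.~Miasnikov, {\it Exotic torsion-free hyperbolic groups from a new model of random groups I: Kaplansky's conjectures, non-soficity and non-residual finiteness}, arXiv:2612.02155.

\bibitem[LM]{LM} A.~Lubotzky, A.~Magid, {\it Varieties of representations of finitely generated groups}, Mem. Amer. Math. Soc. {\bf 58} (1985), no.~336.

\bibitem[Lu]{Lu} D.~Luna, {\it Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973), 81--105.

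\bibitem[Ol1]{Ol1} A.Yu.~Olshanskii, {\it On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. {\bf 3} (1993), 365--409.

\bibitem[Ol2]{Ol2} A.Yu.~Olshanskii, {\it On the Bass--Lubotzky question about quotients of hyperbolic groups}, J. Algebra {\bf 226} (2000), 807--817.

\bibitem[OA]{OA} OpenAI, {\it A torsion-free hyperbolic group that is not residually finite}, preprint, September 2026, github.com/openai/math.

\bibitem[R1]{R1} I.A.~Rapinchuk, {\it On abstract representations of the groups of rational points of algebraic groups and their deformations}, Algebra Number Theory {\bf 7} (2013), 1685--1723.

\bibitem[R2]{R2} I.A.~Rapinchuk, {\it On the character varieties of finitely generated groups}, arXiv:1308.2692.

\bibitem[ST]{ST} H.~Sandhu, A.~Thom, {\it An example of a non-sofic hyperbolic group}, arXiv:2610.24836.

\bibitem[St]{St} R.~Steinberg, {\it Some consequences of the elementary relations in $SL_n$}, Contemp. Math. {\bf 45} (1985), 335--350.

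\bibitem[Ta]{Ta} O.I.~Tavgen, {\it Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Math. USSR-Izv. {\bf 36} (1991), 101--128.

\bibitem[vdK]{vdK} W.~van der Kallen, {\it Injective stability for $K_2$}, Lecture Notes in Math. {\bf 551}, Springer, 1976, 77--154.

\end{thebibliography}

\end{document}
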